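# The walk dimension of Sierpiński-type multifractals in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the scaling of simple random walk on random mixtures of Sierpiński generators, in every dimension $d\ge2$ and for every primitive mixing matrix. The conductances between the corners, rescaled by the powers of a single constant, converge almost surely. From this we derive the diffusion limit, the exponent of the mean-square displacement and the spectrum of local walk dimensions. The formula proposed by Bernert and Koepernik fails in general, and the walk dimension of a mixture can be smaller than that of each component.

## 1 About the gaskets and the walk

We consider the model of Bernert and Koepernik [1], and begin with its notation.

Fix $d\ge2$ and a regular simplex of edge length 1, with corner set $V_0=\{0,\dots,d\}$. The generator of base $b\geq 2$ has vertices $z\in\mathbb N_0^{d+1}$ with $|z|=b$, placed at barycentric coordinates $z/b$. Its subcells are indexed by $\alpha\in\mathbb N_0^{d+1}$ with $|\alpha|=b-1$. Subcell $\alpha$ has corners $\alpha+e_q$, $q\in V_0$.

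There are finitely many types $j$, with bases $b_j$ and $n_j=\binom{b_j+d-1}{d}\le N$ subcells. Let $(g_{ij})$ be a primitive matrix with $\sum_i g_{ij}=1$, and fix $k_*$ with $g^{k_*}>0$. A cell of type $j$ is replaced by its subcells, which *independently* receive type $i$ with probability $g_{ij}$. We write $\mathbb P_j$ for the law with initial type $j$. It is invariant under permutations of $V_0$. The types up to generation $k$ generate the $\sigma$-field $\mathcal F_k$.

A cell $w$ has generation $|w|$, type $j(w)$, edge length $\ell_w$ and corner set $\partial w$. Its part of the limit set $K$ is $K_w$. The edges of the cells of generation $n$ form a graph $G_n$ with vertex set $V_n$, and $V_*=\bigcup V_n$. As in [1], the walk uses all edges alike and takes one time unit per step.

A *form* is the energy $Q(u)=\sum_{x<y}c_{xy}(u(x)-u(y))^2$ of a connected network on $V_0$. The form with unit conductances is $D$. The *trace* of a larger network is its least energy with given values on $V_0$. Let $Q_n$ be the trace of $G_n$, and let $Q_n^w$ be the same object for the $n$ generations below $w$.

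By symmetry, a generator of type $j$ has trace $D/\rho_j$. We have $\rho_j>1$, because the indicator of a corner has energy $d$ and is not harmonic. Let $\rho_-$ and $\rho_+$ be the least and greatest $\rho_j$. Refining the last generation gives

$$\rho_+^{-1}Q_n\le Q_{n+1}\le\rho_-^{-1}Q_n. \tag{1}$$

The time scaling factors of [1] are $\lambda_j=n_j\rho_j$. With spr denoting the spectral radius, the walk dimension proposed there is the root $s$ of

$$\operatorname{spr}(g_{ij}\lambda_jb_j^{-s})=1. \tag{2}$$

To state the correct result, put

$$\Pi(s)=\log\operatorname{spr}(g_{ij}n_jb_j^{-s}),\qquad \chi=-\Pi',\qquad H(s)=\Pi(s)+s\chi(s),$$

and $m=e^{\Pi(0)}$, $m_2=e^{\Pi(2)}$.

**Theorem.** There is a deterministic constant $\rho>1$, independent of the initial type, with

$$\operatorname{spr}(g_{ij}/\rho_j)^{-1}\le\rho\le\operatorname{spr}(g_{ij}\rho_j), \tag{3}$$

such that the following hold almost surely.

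**(a)** $\rho^nQ_n$ converges to a form $Q_\infty$, with error $O(e^{-c\sqrt n})$.

**(b)** The mean time needed on $G_n$ to go from one corner to the set of the others is asymptotic to $T(m\rho)^n$, with a random $T\in(0,\infty)$. The walk started at a corner and accelerated by $(m\rho)^n$ converges in law to a diffusion $X$ on $K$. It is reversible for the limit $\mu$ of the rescaled degree measures.

**(c)** In equilibrium, $\mathbf E|X_t-X_0|^2=t^{2/d_w+o(1)}$ as $t\to0$, where

$$d_w=\frac{2\log(m\rho)}{\log(m/m_2)}. \tag{4}$$

**(d)** Let $\tau(x,r)$ be the exit time from the Euclidean ball $B(x,r)$. For $\gamma>0$ let $E_\gamma$ be the set of $x\in K$ with $\log\mathbf E_x\tau(x,r)/\log r\to\gamma$ as $r\to0$. Then

$$\dim_H E_\gamma\le\max(f(\gamma),0),\qquad f(\gamma)=\inf_{s\in\mathbb R}\Big(s+\frac{\gamma\,\Pi(s)}{\log(m\rho)}\Big).$$

For each fixed $s$ with $H(s)>0$ and $\gamma=\log(m\rho)/\chi(s)$, we have $\dim_H E_\gamma=f(\gamma)=H(s)/\chi(s)$. The value $\gamma=\log(m\rho)/\chi(0)$ is taken $\mu$-almost everywhere.

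The closest earlier results concern different networks. Hambly [2] constructed a diffusion on random recursive gaskets by reweighting the edges so that successive generations are exactly compatible; see also [3]. Homogenization on nested fractals [4, 5] treats disorder placed only at the smallest scale. Neroli [6] treats unit conductances with disorder at all scales, on percolation clusters of two-terminal hierarchical lattices, where a trace is a single number. Spectra of local walk dimensions on deterministic fractals were studied in [7].

Here the weights are not compatible, disorder enters at every scale, and the trace is a matrix that could degenerate. The two main new steps are inequality (8), which excludes degeneration for $d\ge3$, and the comparison of laws in Lemmas 5 and 6.

Constants $c,C>0$ depend only on the model, unless they occur in an almost sure statement.

## 2 Partition functions and masses

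This section uses the standard theory of multiplicative martingales [8]. Choose $\phi>0$ with $\sum_i g_{ij}n_jb_j^{-s}\phi_i=e^{\Pi(s)}\phi_j$. Then

$$M_k(s)=e^{-k\Pi(s)}\sum_{|w|=k}\ell_w^s\,\phi_{j(w)}$$

is a positive martingale. The Markov chain with transition probabilities

$$p_s(j\to i)=g_{ij}n_jb_j^{-s}e^{-\Pi(s)}\phi_i/\phi_j \tag{5}$$

has stationary mean of $\log b_j$ equal to $\chi(s)$, by first-order perturbation of the Perron root. In particular $\chi\ge\log2$.

**Lemma 1.** If $H(s)>0$, then $M_k(s)$ converges almost surely, and in $L^p$ for some $p>1$, to a positive limit $M(s)$. This applies to $s=0$ and $s=2$.

*Proof.* For $1<p\le2$ the von Bahr–Esseen inequality gives $\mathbb E|M_{k+1}-M_k|^p\le Ce^{k(\Pi(ps)-p\Pi(s))}$. The exponent is negative for $p$ near 1, since $H(s)>0$. Hence $z=\max_j\mathbb P_j(M=0)<1$. Branching gives $z\le z^2$, so $z=0$.

Finally $H(0)=\log m>0$. Since $n_jb_j^{-2}>1/2$, we have $\Pi(2)>-\log2$, so $H(2)>\log 2$. ∎

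Let $\mu_n$ give mass $m^{-n}\deg x$ to each $x\in V_n$. By the Kesten–Stigum theorem, $\mu_n$ converges weakly to a measure $\mu$ with $\mu(K_w)=m^{-|w|}W_w$. Here $W_w$ is a constant multiple of the limit $M(0)$ for the tree below $w$.

The offspring numbers are bounded, so $W$ has all positive moments. The function $F(x)=\max_j\mathbb P_j(W<x)$ tends to 0 as $x\to0$ and satisfies $F(x)\le F(mx)^2$. So $W$ has all negative moments too. There are at most $N^k$ cells in generation $k$. Borel–Cantelli and Lemma 1 therefore give, almost surely,

$$\mu(K_w)=m^{-k+o(k)}\ \text{ uniformly in }|w|=k,\qquad \sum_{|w|=k}\ell_w^2=m_2^k\,e^{o(k)}. \tag{6}$$

## 3 The resistance scaling factor $\rho$

For a form $Q$ with effective resistances $R_Q(x,y)$, put

$$R(Q)=\max_{x,y}R_Q(x,y),\qquad J(Q)=\max_x\min_{y\ne x}R_Q(x,y).$$

For $d\ge3$, a large $R$ need not mean that some corner is isolated. For instance, if $d=3$, $b=2$ and every subcell conducts along two disjoint edges only, then so does the parent. This is a random version of the degenerate forms of Sabot [9]. The second inequality below shows that such states cannot sustain the growth forced by (1).

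**Lemma 2.** Let $Q$ be the trace of a generator whose subcells carry forms $Q_\alpha$. Let $R^{(2)}$ be the second largest of the numbers $R(Q_\alpha)$. Then

$$R(Q)\le\max_{\alpha\text{ at a corner}}R(Q_\alpha)+NR^{(2)}, \tag{7}$$

$$\sqrt{R(Q)}\le\max_\alpha\sqrt{R(Q_\alpha)}+C\sqrt{J(Q)}. \tag{8}$$

*Proof.* Deleting one subcell $\alpha$ leaves the others connected. Indeed, two of its neighbours $\alpha-e_i+e_q$ are adjacent when they have the same $i$ or the same $q$, and for $i\ne i'$ there is $q\notin\{i,i'\}$. Also, every vertex outside $V_0$ lies in at least two subcells. Deleting the subcell of largest $R$ and using the triangle inequality gives (7).

For (8), take corners $x\ne y$. Choose corners $x'\ne x$ and $y'\ne y$ within resistance $J=J(Q)$ of $x$ and $y$ respectively. If the two pairs intersect, then $R_Q(x,y)\le2J$. So assume that the four corners are distinct.

Let $C_0$ exceed the number of edges. Then $x$ and $x'$ are joined by a path of edges of conductance at least $1/(C_0J)$. Otherwise the indicator of the cluster of $x$ for these edges would have energy below $1/J$. A function $h$ of energy 1 stays within $C\sqrt J$ of $h(x)$ along this path. The same holds for $y$ and $y'$.

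Give each vertex the level $z_x+z_y$ and each subcell the level $\alpha_x+\alpha_y$. Both paths descend from level $b$ to level 0, so both meet a subcell of each level $l=0,\dots,b-1$. Choose $l$ so that the subcells of level $l$ carry total energy at most $1/b$.

Any two subcells of level $l$ are joined by a chain of at most $b$ subcells of that level. At most $l$ unit moves adjust the coordinates $x,y$, and at most $b-1-l$ moves adjust the others. Summing along such a chain and applying Cauchy–Schwarz,

$$|h(x)-h(y)|\le C\sqrt J+\sum_{\alpha\text{ in chain}}\sqrt{R(Q_\alpha)Q_\alpha(h)}\le C\sqrt J+\max_\alpha\sqrt{R(Q_\alpha)}.\qquad∎$$

**Lemma 3.** There are $\nu>0$ and numbers $a_n>0$ with $\rho_-\le a_{n+1}/a_n\le\rho_+$ and the following property. If $\kappa_n\ge1$ is least with $\kappa_n^{-1}D\le a_nQ_n\le\kappa_nD$, then $\mathbb P_j(\kappa_n>s)\le Ce^{-cs^\nu}$ for all $j,n,s$.

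*Proof.* Write $R_n=R(Q_n)$ and $J_n=J(Q_n)$. For a small $\epsilon$, chosen below, let $a_n$ be the least $a$ with $\max_j\mathbb P_j(R_n>a)\le\epsilon$. The ratio bounds follow from (1).

*Large resistances.* Put $\omega=(1+\rho_-)/2$ and $\zeta=\min(\frac12,(\rho_--\omega)/N)$. By (7), the tail $F_n(s)=\max_j\mathbb P_j(R_n>sa_n)$ satisfies

$$F_{n+1}(s)\le(d+1)F_n(\omega s)+N^2F_n(\zeta s)^2.$$

Choose $\nu$ with $\zeta^\nu=\frac12$, then $L_0$ with $(d+1)e^{-L_0(\omega^\nu-1)}\le\frac12$, and put $\epsilon=e^{-L_0}/(2N^2)$. Let $\psi(s)=\epsilon\exp(L_0-L_0(\zeta s)^\nu)$.

For $1\le s\le1/\zeta$ we have $F_n(s)\le\epsilon\le\psi(s)$. For $s\ge1/\zeta$, both $(d+1)\psi(\omega s)$ and $N^2\psi(\zeta s)^2$ are at most $\psi(s)/2$. Since $F_0=0$ on $[1,\infty)$, induction gives $F_n\le\psi$ there. This is the required lower bound on $Q_n$, because $D\le CR_nQ_n$.

*Isolating a corner.* Choose $p$ with $N^{1/p}<\sqrt{\rho_-}$, and let $u_n=\max_j\|\sqrt{R_n}\|_{L^p(\mathbb P_j)}$. Then $u_n\ge c\sqrt{a_n}$. By (8) and (1),

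$$u_{n+1}\le N^{1/p}\rho_-^{-1/2}u_{n+1}+C\max_j\|\sqrt{J_{n+1}}\|_{L^p(\mathbb P_j)}.$$

Thus, for each $n$, some $j$ has $\mathbb E_jJ_n^{p/2}\ge ca_n^{p/2}$. Also $\mathbb E_jJ_n^p\le\mathbb E_jR_n^p\le Ca_n^p$. The Paley–Zygmund inequality gives $\mathbb P_j(J_n\ge ca_n)\ge c$. By symmetry, for every corner $q$,

$$\mathbb P_j\big(a_nQ_n(1_q)\le C_1\big)\ge c_1. \tag{9}$$

After changing the constants, (9) holds for all $j$ and $n$. Indeed, the cell $w$ of generation $k_*$ at $q$ has any prescribed type with probability at least $c$, and $Q_{n+k_*}(1_q)\le Q_n^w(1_q)$.

*Large conductances.* Let $w_l$ be the cell of generation $l$ at $q$. It touches exactly $d$ siblings $v$, each at the $q$-corner of $v$. Testing with the indicator of $\partial w_l$ gives

$$Q_n(1_q)\le\sum_vQ^v_{n-l}(1_q),\qquad 1\le l\le n.$$

Given the types of the $w_l$, all these siblings are independent. Put $G(s)=\sup_{j,n}\mathbb P_j(a_nQ_n(1_q)>s)$. Using $l=1,\dots,k$ and (9), we get $G(C\rho_+^k)\le(1-c_1^d)^k$; the cases $n<k$ are covered by (1). So $G(s)\to0$.

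Using $l=1,2$, we get $G(s)\le d^2G(s/(d\rho_+^2))^2$ for large $s$. Iteration gives a stretched-exponential bound on $G$. Since $Q\le\max_qQ(1_q)\,D$, the lemma follows. ∎

Next we show that the deep generations average out. A related concentration step appears in [5].

**Lemma 4.** There is $\theta<1$ such that, for $k\le n$ and any fixed norm on quadratic forms,

$$\mathbb E_j\big\|a_n(Q_n-\mathbb E_j[Q_n\mid\mathcal F_k])\big\|^2\le C\theta^{4k}.$$

*Proof.* Fix $u$ with $D(u)\le1$. Give the cells of generation $k$ the forms $Q_w=Q^w_{n-k}$, with constants $\kappa_w$ as in Lemma 3. Let $h$ be the harmonic extension of $u$.

The total current entering through $V_0$ is at most $C\kappa_n/a_n$. A potential flow has no cycles, so no edge carries more than this. Hence

$$Q_w(h)\le C\kappa_wa_{n-k}\kappa_n^2/a_n^2.$$

Resampling the tree below $w$ increases $Q_n(u)$ by at most $\kappa'_w\kappa_wQ_w(h)$, where $\kappa'_w$ belongs to the new tree. The Efron–Stein inequality and $\sum_wQ_w(h)\le\kappa_n/a_n$ give

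$$a_n^2\,\mathbb E_j\operatorname{Var}(Q_n(u)\mid\mathcal F_k)\le Ca_n^2\,\mathbb E_j\sum_w\kappa_w^2Q_w(h)^2\le C\rho_-^{-k}\,\mathbb E_j\big[\kappa_n^3\max_w\kappa_w^3\big].$$

By Lemma 3 and a union bound, the last expectation is at most polynomial in $k$. Polarization completes the proof. ∎

We now compare the laws of $Q_{n+1}$ and $Q_n$ through all possible electrical surroundings. Attach a form $Q$ to a fixed finite network, prescribe the potentials at some vertices, and let $\Phi(Q)$ be the least total energy. We call $\Phi$ a *test*. The map $Q\mapsto Q(u)$ is an example.

Let $\beta_n^-$ be the greatest number and $\beta_n^+$ the least number such that

$$\mathbb E_j\Phi(\beta_n^-Q_n)\le\mathbb E_j\Phi(Q_{n+1})\le\mathbb E_j\Phi(\beta_n^+Q_n)\quad\text{for all }j\text{ and all tests }\Phi.$$

By (1), $\rho_+^{-1}\le\beta_n^-\le\beta_n^+\le\rho_-^{-1}$.

**Lemma 5.** The intervals $[\beta_n^-,\beta_n^+]$ decrease. If $n'\ge n+k$ and $\eta=\theta^k$, then with $\mathbb P_j$-probability at least $1-C\eta$,

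$$(\beta_n^--\eta)Q_{n'}\le Q_{n'+1}\le(\beta_n^++\eta)Q_{n'}. \tag{10}$$

*Proof.* A test of a trace, viewed as a function of the form in one cell, is again a test. Given $\mathcal F_k$, the trees below generation $k$ are independent. We can therefore replace their forms one at a time, as in Lindeberg's method. This gives

$$\mathbb E_j[\Phi(Q_{n+k+1})\mid\mathcal F_k]\le\mathbb E_j[\Phi(\beta_n^+Q_{n+k})\mid\mathcal F_k],$$

and the analogous lower bound. The first claim follows.

Taking $\Phi(Q)=Q(u)$ shows that $\mathbb E_j[Q_{n'+1}\mid\mathcal F_k]$ lies between $\beta_n^-$ and $\beta_n^+$ times $\mathbb E_j[Q_{n'}\mid\mathcal F_k]$. By Lemmas 3 and 4, the conditional expectations can be removed at the cost of an error $ZQ_{n'}$ with $\mathbb E_jZ\le C\theta^{2k}$. Markov's inequality gives (10). ∎

The next lemma shrinks these intervals. It uses positivity of harmonic extension near a corner, an idea from the deterministic theory of Peirone [10].

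**Lemma 6.** Put $\delta_n=\beta_n^+-\beta_n^-$. There is $k_1$ such that, for all $n$ and all $k\ge k_1$,

$$\delta_{n+k+k_1}\le(1-c)\delta_n+C\theta^{k/2}.$$

*Proof.* A cell considered at *height* $i$ carries the two forms $A=Q_i$ and $B=Q_{i+1}$ of its own tree. Its subcells have height $i-1$. Put

$$\beta^\pm=\beta_n^\pm\pm\eta,\qquad\delta=\beta^+-\beta^-,\qquad\Delta^+=\beta^+A-B,\qquad\Delta^-=B-\beta^-A.$$

Thus $\Delta^++\Delta^-=\delta A$. Call the cell *bracketed* if both $\Delta^\pm\ge0$. We take $k$ large, so that $1/(2\rho_+)\le\beta^-<\beta^+\le2$.

We repeatedly use the following observation. Consider a network of bounded size with conductances at most $C/a_i$. The walk follows any given simple path of edges of conductance at least $c/a_i$ with probability bounded below. If the interior of the path avoids $V_0$, this bounds the corresponding harmonic measure below by a constant, and the corresponding traced conductance below by a constant times $1/a_i$.

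*Step 1: regular cells.* Call a cell of height $i$ *regular* if all conductances of $a_iA$ lie in $[L^{-1},L]$. We claim that, for a suitable $L$, this has probability at least some $p_0>0$, for every type and height.

With probability at least $\frac12$, a cell has $\kappa\le\kappa_0$ for a fixed $\kappa_0$. Testing on indicators shows that its edges with $a_ic_{xy}\ge1/\kappa_0$ then form a connected graph. Some vertex of this graph can be deleted without disconnecting it. By symmetry, a prescribed vertex has this property with probability at least $1/(2d+2)$.

Require $\kappa\le\kappa_0$ in all subcells of a cell, and require this property for the outer vertex of each corner subcell. Any two corners are then joined by a strong path avoiding the other corners. The observation gives the lower bound on the conductances, and testing with $1_q$ gives the upper bound. This proves the claim.

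By Lemma 5, a cell of height at least $n+k$ is both regular and bracketed with probability at least $p_0/2$, once $k$ is large.

*Step 2: passing to a larger cell.* Suppose a cell is cut into bracketed pieces $w$, and let $h$ be the $A$-harmonic extension of $u$. Then

$$\Delta^\pm(u)\ge c\sum_w\Delta_w^\pm(h). \tag{11}$$

For the plus sign, use $h$ as a trial function for $B$. For the minus sign, let $h'$ be the $B$-harmonic extension. We have

$$\Delta^-(u)=\sum_w\Delta_w^-(h')+\beta^-\sum_wA_w(h'-h),$$

while $\Delta_w^-(h)\le2\Delta_w^-(h')+4A_w(h'-h)$. This proves (11).

*Step 3: a dichotomy at a corner.* Take a cell $w_0$ of a fixed type $j_0$ and height $n+k+l$. Let $w_0\supset\dots\supset w_l$ be the nested cells at its corner $q$. Cut $w_0$ into $w_l$ and the siblings of $w_1,\dots,w_l$. With probability at least $(p_0/2)^{Nl}$, all these pieces are regular and bracketed. We work on this event.

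Let $h$ be $A$-harmonic, with non-zero boundary values $u\ge0$ and $u(q)=0$. Its values on $\partial w_{i+1}\setminus\{q\}$ are obtained from those on $\partial w_i\setminus\{q\}$ by a $d\times d$ matrix. The entries of this matrix lie in $[c,1]$, with $c$ independent of $i$ and $l$. To see this, apply the observation to paths through the siblings of $w_{i+1}$, which are regular and connected. The conductances of $w_{i+1}$ are bounded above as required: either it is regular, or its corner subcells away from $q$ are.

By Birkhoff's theorem [11], such matrices map the non-negative cone to a set of bounded diameter in Hilbert's projective metric, and they contract this metric uniformly. Since $w_l$ is regular, we can fix $l$, depending only on the model, with the following property. All the vectors $h|_{\partial w_l}$, normalized in the norm $A_{w_l}^{1/2}$, lie within $\frac14$ of one unit vector $e$.

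One sign $\sigma$ satisfies $\Delta^\sigma_{w_l}(e)\ge\delta/2$. Since $0\le\Delta^\sigma_{w_l}\le\delta A_{w_l}$, the triangle inequality gives

$$\Delta^\sigma_{w_l}(h)\ge\tfrac19\,\delta A_{w_l}(h)\quad\text{for all such }u. \tag{12}$$

Call $w_0$ *$\sigma$-good at $q$* if its pieces are regular and bracketed and (12) holds. For at least one deterministic sign $\sigma$, this has probability at least $c$. By symmetry the same sign works for all $q$. Fix it.

*Step 4: a gain in every direction.* Take a cell of any type, of height $n'=n+k+l+k_*$. With probability at least $c$, the following event $\mathcal G$ occurs:

- all its descendants of generation $k_*$ have type $j_0$;
- the descendant at each corner $q$ is $\sigma$-good at $q$;
- the other descendants of that generation are regular and bracketed.

Given non-constant $u$, normalize it to have minimum 0, attained at $q$, and maximum 1. Its harmonic extension $h$ is non-negative, so (12) applies at $q$. On $\mathcal G$ the cell consists of boundedly many regular pieces. The observation therefore gives $h\ge c$ on $\partial w_l\setminus\{q\}$. By (11) and (12), $\Delta^\sigma(u)\ge c\delta/a_{n'}$. Thus

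$$\Delta^\sigma\ge c\delta A\quad\text{on }\mathcal G. \tag{13}$$

*Step 5: return to the tests.* Let $h,h'$ be minimizers of the same test for forms $Q,Q'$, where $\Lambda^{-1}Q\le Q'\le\Lambda Q$. The Euler equations give

$$Q'(h'-h)\le|(Q-Q')(h,h'-h)|\le2\sqrt{\Lambda\,Q(h)\,Q'(h'-h)}.$$

Hence $Q'(h')\le9\Lambda Q(h)$.

Fix a test. Let $e_0$ be the energy in the attached cell at a minimizer for the deterministic form $D/a_{n'}$. Let $h$ be a minimizer for $B$, or for $\beta A$ with $\beta\in[\beta^-,\beta^+]$. The last bound, used in both directions, gives

$$c\kappa_{n'}^{-1}e_0\le A(h)\le C\kappa_{n'}e_0.$$

We have $\Delta^\sigma\ge0$ outside an event of probability $C\eta$, and $\Delta^\sigma\ge-A$ always. So (13), Lemma 3 and Cauchy–Schwarz give

$$\mathbb E_j\Delta^\sigma(h)\ge(c\delta-C\sqrt\eta)e_0,\qquad\mathbb E_jA(h)\le Ce_0. \tag{14}$$

If $\sigma=+$, let $h$ be a minimizer for $(\beta^+-\xi)A$, where $0\le\xi\le\delta$. Then

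$$\Phi(B)-\Phi((\beta^+-\xi)A)\le\xi A(h)-\Delta^+(h).$$

If $\sigma=-$, let $h$ be a minimizer for $B$. Then

$$\Phi((\beta^-+\xi)A)-\Phi(B)\le\xi A(h)-\Delta^-(h).$$

By (14), the right sides have non-positive expectation whenever $0\le\xi\le c'\delta-C'\sqrt\eta$. This holds for all types and all tests. Hence $\delta_{n'}\le(1-c')\delta+C'\sqrt\eta$; if there is no such $\xi$, this already follows from $\delta_{n'}\le\delta$. Since $\delta=\delta_n+2\eta$ and $\delta_n$ decreases, the lemma follows. ∎

**Proof of (a) and (3).** Iterating Lemma 6 with $k=\lfloor\sqrt n\rfloor$ gives $\delta_n\le Ce^{-c\sqrt n}$. Define $1/\rho$ as the common limit of $\beta_n^\pm$. Apply Lemma 5 with both parameters equal to $\lfloor n/2\rfloor$. Outside an event of probability $Ce^{-cn}$,

$$(1-Ce^{-c\sqrt n})Q_n\le\rho Q_{n+1}\le(1+Ce^{-c\sqrt n})Q_n. \tag{15}$$

Borel–Cantelli now gives (a), with a limit that is positive on non-constant functions. Comparison with Lemma 3 shows that $a_n\asymp\rho^n$.

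Moreover, $\kappa^*=\sup_n\kappa_n$ has all moments. Indeed, for large $s$, use (15) for $n\ge s$ and Lemma 3 for $n\le s$ to get a stretched-exponential bound on $\mathbb P_j(\kappa^*>Cs)$.

By symmetry, $\mathbb E_jQ_n=x_n(j)D$ and $\mathbb E_jQ_n^{-1}=y_n(j)D^{-1}$, where the inverses act on currents of sum zero. Use the potential and the current of the unit-conductance generator as trial fields. Dirichlet's and Thomson's principles give

$$x_{n+1}(j)\le\rho_j^{-1}\sum_ig_{ij}x_n(i),\qquad y_{n+1}(j)\le\rho_j\sum_ig_{ij}y_n(i).$$

Since $x_n\asymp\rho^{-n}$ and $y_n\asymp\rho^n$, this proves (3). ∎

## 4 The walk dimension $d_w$

We first construct the limit process. By continuity of the trace, the energies $\mathcal E_k=\rho^k\sum_{|w|=k}Q_\infty^w$ on $V_k$ are compatible. They define a resistance form $\mathcal E=\lim\mathcal E_k$, with resistance metric $R$, on the completion of $V_*$ [12]. Let $\mathcal E_w$ be its part in the cell $w$.

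Almost surely $\max_{|w|=k}\kappa_w^*=e^{o(k)}$. Any vertex in $w$ is joined to $\partial w$ by a chain using at most $N$ cells from each later generation. Summing their resistances gives, uniformly in $|w|=k$,

$$(\operatorname{osc}_{K_w}u)^2\le\rho^{-k+o(k)}\mathcal E_w(u). \tag{16}$$

The same bound holds for the networks $G_n$ with conductances $\rho^n$, uniformly in $n\ge k$.

Let $u_w$ be the piecewise harmonic function equal to 1 on $\partial w$ and to 0 on the rest of $V_k$. Only boundedly many cells of generation $k$ meet $w$, so

$$\mathcal E(u_w)\le\rho^{k+o(k)}. \tag{17}$$

By (16) and (17), the resistance and Euclidean metrics on $V_*$ are uniformly equivalent. The completion is therefore $K$. The form is local, since functions with disjoint supports are $\mathcal E_k$-orthogonal for large $k$. It defines a $\mu$-symmetric diffusion $X$ [13].

**Proof of (b).** By (a), the rescaled resistances $\rho^{-n}R_{G_n}$ converge to $R$ on each $V_k$. By (16), their difference from $R$ tends to 0 uniformly on $V_n$. Also $\mu_n\to\mu$. Thus the spaces $(V_n,\rho^{-n}R_{G_n},\mu_n)$, with a marked corner and their inclusions in $\mathbb R^d$, converge in the spatial Gromov–Hausdorff–Prokhorov sense.

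Croydon's theorem [14, Theorem 7.1] states that such convergence of compact resistance spaces, with finite measures of full support, implies convergence in law of the embedded processes. Our process on $G_n$ jumps at rate $(m\rho)^n$. The law of large numbers for its clock gives the discrete-time statement.

Let $\psi_n$ be harmonic on $G_n$ with boundary values $1_0$. The Green function formula shows that the mean crossing time from corner 0 equals

$$Q_n(1_0)^{-1}\sum_x\psi_n(x)\deg x.$$

By (a) and (16), $\psi_n$ converges uniformly to the $\mathcal E$-harmonic function $\psi$ with the same boundary values. Hence $T=Q_\infty(1_0)^{-1}\int\psi\,d\mu\in(0,\infty)$. ∎

**Proof of (c).** For $y\ge0$ we have $y/(1+y)\le1-e^{-y}\le2y/(1+y)$. By the spectral theorem, every $\varphi\in L^2(\mu)$ therefore satisfies

$$\mathbf E|\varphi(X_t)-\varphi(X_0)|^2\asymp\inf_u\big(\|\varphi-u\|^2_{L^2(\mu)}+t\,\mathcal E(u)\big). \tag{18}$$

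Choose $k$ with $t\asymp(m\rho)^{-k}$, and put $S_k=\sum_{|w|=k}\ell_w^2$.

For the upper bound, let $\varphi$ be a Euclidean coordinate and $u$ its piecewise harmonic interpolation from $V_k$. Then $|\varphi-u|\le\ell_w$ on $K_w$, and $\mathcal E(u)\le\rho^{k+o(k)}S_k$. By (6), the infimum is at most $m^{-k+o(k)}S_k$.

For the lower bound, let $\varphi$ be the coordinate along the edge from corner 0 to corner 1. In a cell $w$ of generation $k$, consider the cells of generation $k+2$ at these two corners. The values of $\varphi$ on them differ by at least $\ell_w/2$. Averaging over both cells and using (6) and (16), we get for every $u$

$$\ell_w^2\le e^{o(k)}\Big(m^k\int_{K_w}(\varphi-u)^2d\mu+\rho^{-k}\mathcal E_w(u)\Big).$$

Summing over $w$ shows that the infimum in (18) is at least $m^{-k-o(k)}S_k$.

By (6), the mean-square displacement is thus $(m_2/m)^ke^{o(k)}$. This is (4). ∎

**Proof of (d).** A point $x\in K\setminus V_*$ lies in a unique cell $w_k$ of each generation. Call $k$ *interior* for $x$ if $w_{k+2}$ contains no corner of $w_k$. There are infinitely many interior $k$, since otherwise $x$ would be a vertex.

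*From cells to balls.* Let $k$ be interior and write $w=w_k$. In the barycentric coordinates of $w$, all coordinates of $x$ are at most $1-c$. On the other hand, every point of $\partial w\cup(K\setminus K_w)$ has a coordinate at least 1. For a point outside $K_w$, this follows at the generation where its ancestry separates from that of $w$: distinct subcells satisfy $\alpha'_q\ge\alpha_q+1$ for some $q$. Hence

$$K\cap B(x,c\ell_w)\subset K_w\setminus\partial w\subset B(x,2\ell_w). \tag{19}$$

Let $G$ be the Green function killed on leaving $K_w\setminus\partial w$. By [13], $G(x,x)$ is the resistance from $x$ to the killing set. Moreover $0\le G(x,y)\le G(x,x)$ and $G(x,y)\ge G(x,x)-R(x,y)$, and the mean exit time is $\int G(x,y)\,d\mu(y)$.

By (16), and by (17) applied to $w_{k+2}$, we have $G(x,x)=\rho^{-k+o(k)}$. For fixed $\varepsilon>0$ and large $k$, (16) also gives $G(x,\cdot)\ge G(x,x)/2$ on the cell $w_{\lceil(1+\varepsilon)k\rceil}$. Using (6) and letting $\varepsilon\to0$, we conclude that along interior $k$,

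$$\mathbf E_x(\text{exit time from }K_w\setminus\partial w)=(m\rho)^{-k+o(k)}. \tag{20}$$

*Upper bound.* Let $x\in E_\gamma\setminus V_*$, and put $\chi_*=\log(m\rho)/\gamma$. By (19) and (20), $-k^{-1}\log\ell_{w_k}\to\chi_*$ along interior $k$.

Almost surely, $M_k(s)$ is bounded for every rational $s$. So the number of cells of generation $k$ with $|k^{-1}\log\ell_w+\chi_*|\le\varepsilon$ is at most

$$C\exp\big(k(\Pi(s)+s\chi_*+|s|\varepsilon)\big).$$

These cells, taken over $k\ge k_0$, cover $E_\gamma\setminus V_*$ for every $k_0$. Letting $\varepsilon\to0$ gives $\dim_H E_\gamma\le\max(0,s+\Pi(s)/\chi_*)$. Now optimize over $s$.

*Lower bound.* Suppose $H(s)>0$. Let $\mu_s$ be the measure on infinite lines of descent that gives the cell $w$ the mass $\ell_w^se^{-|w|\Pi(s)}M^w(s)$.

Consider the joint law of the tree and one line, obtained by normalizing $\mathbb P_j\,d\mu_s$; this is the Peyrière measure [8]. Under it, the types along the line follow (5), and each subcell index is uniform given the past. Almost surely we then have three properties.

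- By the ergodic theorem, $-k^{-1}\log\ell_{w_k}\to\chi(s)$.
- The gaps between interior generations are $O(\log k)$. Indeed, the line repeats a corner with conditional probability at most $1/3$.
- $M^{w_k}(s)\le e^{o(k)}$, by the $L^p$ bound in Lemma 1 and Borel–Cantelli.

For small $r$, put $k=\log(1/r)/\chi(s)$. By (19) and the first two properties, $K\cap B(x,r)$ lies between two sets $K_w\setminus\partial w$ of interior generations $k+o(k)$. Then (20) gives $x\in E_\gamma$ with $\gamma=\log(m\rho)/\chi(s)$.

By the third property, the projection of $\mu_s$ to $K$ gives the ball mass at most $e^{-kH(s)+o(k)}$. The mass distribution principle yields $\dim_H E_\gamma\ge H(s)/\chi(s)$, which matches the upper bound at this $s$. Finally, the projection of $\mu_0$ is a multiple of $\mu$. ∎

## 5 Example

Take the bases 2 and 3, with $g_{ij}=\frac12$. Then (3) places $\rho$ between the harmonic and arithmetic means of the two $\rho_j$.

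First let $d=3$. The generators have 4 and 10 subcells, and base 2 has resistance factor $3/2$. For base 3, set the potential to 1 at corner 0 and to 0 at the other corners. Write a vertex as $z_0$ followed by its other non-zero coordinates. The harmonic values are:

| vertex | $(2;1)$ | $(1;2)$ | $(1;1,1)$ | $(0;2,1)$ | $(0;1,1,1)$ |
|---|---|---|---|---|---|
| $64\,h$ | 28 | 14 | 17 | 11 | 13 |

So the resistance factor is $(1-28/64)^{-1}=16/9$. We obtain

$$m=7,\qquad m_2=\tfrac{19}{18},\qquad\tfrac{96}{59}\le\rho\le\tfrac{59}{36},$$

and (4) gives

$$2.571<d_w<2.580.$$

The two pure gaskets have walk dimensions $\log6/\log2=2.584\ldots$ and $\log(160/9)/\log3=2.619\ldots$. The root of (2) lies between these two numbers. Hence (2) does not give the exponent of the mean-square displacement, which is how [1] defines $d_w$. The mixture has a smaller walk dimension than either component. An effect of this kind was observed numerically for mixed carpets in [15].

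Now let $d=2$, the example of [1]. Here $m=9/2$, $m_2=17/24$ and $15/8\le\rho\le40/21$, so $2.306<d_w<2.324$. These bounds do not exclude the value $2.323\ldots$ given in [1].

The local exponents, however, differ greatly. Those of [1] lie between $2.321$ and $2.325$. In this example $H(s)>0$ for all $s$, and $\chi(s)$ runs through $(\log2,\log3)$. By (d), each $\gamma\in[1.96,3.07]$ almost surely occurs on a set of positive Hausdorff dimension. The $\mu$-typical value lies between $2.21$ and $2.23$.

## 6 Conclusion

The time needed to cross a cell of generation $k$ scales as $(m\rho)^{-k}$, whatever the types of its ancestors. It is not given by the product of their factors $\lambda_j$, as (2) assumes. The multifractality of the walk comes from the different Euclidean sizes of cells in one generation. Once $\rho$ is known, the pressure $\Pi$ determines both the mean-square exponent and the spectrum of local walk dimensions.

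We have characterized $\rho$ as a limit and bounded it by (3), but we have no closed formula for it. The exact dimension at the endpoints of the spectrum is not treated here.
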